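\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Continuum limit of the BMN matrix theory at intermediate energies:
What is left of the gauge group?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the large $N$ limit of the BMN potential near a spherical membrane
for all fluctuation amplitudes $1\ll\Lambda\ll N$, with no ansatz for the
matrices. Configurations of energy $O(\Lambda^2)$ converge to $n$-valued
functions on the sphere, where $n$ is forced to be an integer. The potential
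$\Gamma$-converges to the energy of a massive sigma model on $(\R^7)^n/S_n$.
The U(1) Poisson bracket model has exactly the same limit if world volumes of
all genera are admitted. Its vacua are the branched covers of the sphere, and
neither the U(1)$^n$ model nor fields on covers of bounded genus give the
whole limit. In this range, therefore, the continuum limit does commute with
the duality, and U($n$) is reduced to its Weyl group.
\end{abstract}

\section{Introduction}

The Berenstein--Maldacena--Nastase (BMN) matrix theory \cite{BMN} describes
M-theory on a plane wave. Its vacua are collections of fuzzy spheres, and $n$
coincident spheres carry a U($n$) gauge group. The same theory regularizes a
membrane model built on the Poisson bracket \cite{dWHN,DSV}, whose fields are
ordinary functions. One would like to know whether this U(1) model contains
the coincident membranes.

Sochichiu \cite{S} examined this question with a solution of the U(1) model
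that wraps the sphere $n$ times. He found $n$ fields in place of $n^2$,
identified them with a U(1)$^n$ truncation, and concluded that the continuum
limit does not commute with the dualities of the matrix theory. He also
argued that quantizing the world volume brings U($n$) back.

Later work showed that fluctuations of bounded amplitude about $n$ coincident
spheres give U($n$) Yang--Mills theory on $\R\times S^2$ \cite{MSV}, and
studied their quantum states \cite{BM}. At large amplitude one expects a
symmetric product, as in matrix string theory \cite{DVV}, where branched
covers arise from special solutions at strong coupling \cite{BBN}. Rigorous
multivalued limits are known for sequences of connections on a fixed manifold
\cite{T}. A related Dirichlet limit was obtained recently for abelian
vortices near a multiple minimal surface \cite{AH}. We know of no such
theorem for the matrix theory, where the sphere, the number of sheets and the
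gauge group all have to be extracted from the matrices.

Here we prove one. It holds for all amplitudes between the Yang--Mills scale
and the size of the membrane, and for all configurations at that energy near
a sphere. We compute the limit of the matrix model and that of the U(1) model
and find that they coincide. We also show that the U(1)$^n$ model is strictly
smaller. The results concern the classical bosonic potential.

Section 2 describes the two models and their vacua and states the theorem.
Sections 3 and 4 take the limit of an arbitrary sequence of matrices. Section
5 treats the U(1) model. In Section 6 we quantize branched covers, which
shows that every limit configuration is reached by matrices.

\section{Classical solutions and the limit model}

Let $\alpha,\beta,\gamma=1,2,3$ and $m,m'=4,\dots,9$. For $N\times N$ matrices put
$\tau=N^{-1}\tr$ and $\|G\|^2=\tau(G^*G)$. We write $\|G\|_\infty$ for the
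operator norm and $\|G\|_{\HS}=\sqrt N\|G\|$. Measure the Hermitian fields
$X_i$ in units of $\mu/6R$, where $\mu$ is the mass parameter and $R$ the
light-cone radius. Up to a constant factor the BMN potential is
\begin{equation}\label{V}
V=\sum_\gamma\|E_\gamma\|^2+\sum_{\alpha,m}\|[X_\alpha,X_m]\|^2
+\sum_{m<m'}\|[X_m,X_{m'}]\|^2+\frac14\sum_m\|X_m\|^2,
\end{equation}
where $E_\gamma$ is defined by
\begin{equation}\label{E}
-\ii[X_\alpha,X_\beta]=\epsilon_{\alpha\beta\gamma}(X_\gamma+E_\gamma).
\end{equation}
The U($n$) vacuum is $X_\alpha=J_\alpha\otimes1_n$, with $J$ of spin $j$ and
$N=n(2j+1)$.

In the \emph{Poisson model} the $X_i$ are real Lipschitz functions on a
closed connected oriented surface $\Sigma$ of any genus. The surface has a
smooth area form $\omega$ of total area $2\pi N$, and
$\{f,g\}\,\omega=\dd f\wedge\dd g$. The potential is \eqref{V}, with
$-\ii[\ ,\ ]$ replaced by $\{\ ,\ \}$ and $\tau$ by the average over $\Sigma$.

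\begin{proposition}\label{vac}
The zeros of $V$ in the Poisson model are $X=0$ and
\[
X_\alpha=r\,p_\alpha,\qquad X_m=0,\qquad\omega=r\,p^*\dd\Omega,\qquad r=N/2n,
\]
where $p:\Sigma\to S^2$ is a branched cover of degree $n$. Every connected
branched cover occurs.
\end{proposition}

\begin{proof}
In Darboux coordinates $E=0$ reads $\partial_1X\times\partial_2X=X$. Hence
$X\cdot\partial_1X=X\cdot\partial_2X=0$, and $|X|=r$ is constant. If $r>0$,
then $p=X/r$ is Lipschitz with Jacobian $1/r$, so it is quasiregular. By the
Stoilow factorization \cite{AIM} it is locally a holomorphic function of a
homeomorphism, and so a branched cover. The total area fixes $r$.

Conversely, near a branch point of order $k$ a cover has the form
$(\theta,\varphi)\mapsto(\theta,k\varphi)$ in suitable polar coordinates.
In this chart $p$ is Lipschitz and $p^*\dd\Omega$ is a smooth area form.
\end{proof}

The solution of \cite{S} is the cover branched only over the two poles.

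Now fix amplitudes $\Lambda=\Lambda_N$ with
\[
\Lambda\to\infty,\qquad\Lambda/N\to0 .
\]
Put $|X|=(X_1^2+X_2^2+X_3^2)^{1/2}$ and let $r=\tau|X|$ be the mean radius.
We consider all sequences of configurations such that
\begin{equation}\label{H}
V\le C\Lambda^2,\qquad\big\||X|-r\big\|\le C\Lambda,\qquad
N/2r\to n\in(0,\infty).
\end{equation}
Here and below $C$ denotes constants independent of $N$. The second condition
excludes spheres of widely different radii, which cost no energy. The number
$n$ is not assumed to be an integer. Collect the ten rescaled fields into
\[
Z=(\xi_\alpha,\Phi_0,\Phi_m),\qquad\xi_\alpha=\frac{X_\alpha}{r},\qquad
\Phi_0=\frac{|X|-r}{\Lambda},\qquad\Phi_m=\frac{X_m}{\Lambda}.
\]
The corresponding commuting variables are $z=(x,y)\in\R^3\times\R^7$, with
$y=(y_0,y_\perp)$.

The limit fields will be maps $f=\{f_1,\dots,f_n\}$ from $S^2$ to the space
$(\R^7)^n/S_n$ of unordered $n$-tuples, with the quotient metric $\mathcal G$.
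These are Almgren's multivalued functions. We use the following definition
and facts from \cite{DS}.

\begin{itemize}
\item[(A1)] A map $f$ belongs to $W^{1,2}$ if all functions
$\mathcal G(f(\cdot),P)$ do, with gradients bounded by one $L^2$ function
independent of $P$. Then the $\nabla f_i$ exist a.e.\ in the approximate sense.
For a vector field $L$, the least such bound on $|L\,\mathcal G(f,P)|$ is
$(\sum_i|Lf_i|^2)^{1/2}$.
\item[(A2)] Every $f\in W^{1,2}$ is an $L^2$ limit of Lipschitz maps, with
convergence of the Dirichlet integrals.
\item[(A3)] At a.e.\ $x_0$, a Lipschitz map equals
$\{y_i+M_i(x-x_0)\}_i+o(|x-x_0|)$, where $M_i=M_{i'}$ whenever $y_i=y_{i'}$.
\end{itemize}

Let $\mathcal H_n$ be the set of $f\in W^{1,2}$ with
$\int\sum_if_{i,0}\,\dd\Omega=0$, and put
\begin{equation}\label{lim}
\mathcal E(f)=\frac1{4\pi n}\int_{S^2}\sum_{i=1}^n
\Big(|\nabla f_i|^2+\frac14|f_{i,\perp}|^2\Big)\dd\Omega .
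\end{equation}
We write $X\to f$ if, for every $k\in\R^{10}$,
\[
\tau\big(\e^{\ii k\cdot Z}\big)\to\frac1{4\pi n}\int_{S^2}\sum_{i=1}^n
\e^{\ii k\cdot(x,f_i(x))}\,\dd\Omega .
\]
This notion is gauge invariant. It says that the joint distribution of the
eigenvalues converges to the graph of $f$.

\begin{theorem}
The following holds both in the matrix model and in the Poisson model.
\begin{itemize}
\item[(a)] If \eqref{H} holds, then $n$ is an integer and a subsequence
converges to some $f\in\mathcal H_n$.
\item[(b)] If \eqref{H} holds and $X\to f$, then
$\liminf V/\Lambda^2\ge\mathcal E(f)$.
\item[(c)] For every integer $n\ge1$ and every $f\in\mathcal H_n$ there is a
sequence, with $N$ running over the multiples of $n$, that satisfies
\eqref{H}, $X\to f$ and $V/\Lambda^2\to\mathcal E(f)$.
\end{itemize}
\end{theorem}

In other words, both potentials $\Gamma$-converge to \eqref{lim}. In the
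Poisson model the surface may depend on $N$.

\section{Continuum limit of arbitrary matrices}

Assume \eqref{H}, and write $\delta_\alpha=\ii[X_\alpha,\,\cdot\,]$. We first
check that the ten matrices $Z_I$ commute in the limit. With $[\ ,\ ]_+$ the
anticommutator, every $G$ satisfies
\begin{equation}\label{syl}
\big[|X|,[G,|X|]\big]_+=\sum_\beta\big[X_\beta,[G,X_\beta]\big]_+ .
\end{equation}
For $G=X_\alpha$ the terms without $E$ cancel by antisymmetry, which leaves
\begin{equation}\label{rad}
\big[|X|,\delta_\alpha|X|\big]_+=-\epsilon_{\alpha\beta\gamma}[X_\beta,E_\gamma]_+ .
\end{equation}

Since $X_\beta^2\le|X|^2$, we have $X_\beta=|X|K_\beta$ with
$\|K_\beta\|_\infty\le1$. Suppose that $S$ is a commutator with $|X|$ and that
$[|X|,S]_+=\sum_\beta[X_\beta,C_\beta]_+$. In an eigenbasis of $|X|$ this gives
\[
|S_{st}|\le\sum_\beta\big(|(K_\beta C_\beta)_{st}|+|(C_\beta K_\beta^*)_{st}|\big),
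\]
so $\|S\|\le2\sum_\beta\|C_\beta\|$. Applying this to \eqref{rad} and to
\eqref{syl} with $G=X_m$, and using \eqref{H}, we obtain
\begin{equation}\label{bounds}
\|Z_I\|\le C,\quad\|\delta_\alpha Z_I\|\le C,\quad
\|[\xi_\alpha,Z_I]\|\le\frac CN,\quad\|[Z_I,Z_{I'}]\|\le\frac C\Lambda .
\end{equation}

Call a function \emph{admissible} if $F(z)=\int\e^{\ii k\cdot z}\dd\sigma(k)$
for a complex measure $\sigma$ with finite moments of all orders. We use the
Weyl ordering $F(Z)=\int\e^{\ii k\cdot Z}\dd\sigma(k)$ \cite{A}, so that
$\|F(Z)\|_\infty$ is bounded independently of $N$.

\begin{lemma}\label{sym}
Let $Z_I$ be Hermitian, with $\|Z_I\|\le C$ and $\|[Z_I,Z_{I'}]\|\to0$. Along a
subsequence, $\tau F(Z)\to\int F\dd\nu$ for a probability measure $\nu$ and all
admissible $F$. Any sequence $G$ with $\|G\|\le C$ has, along a further
subsequence, a \emph{symbol} $g\in L^2(\nu)$:
\[
\tau\big(GF(Z)\big)\to\int gF\,\dd\nu,\qquad\|g\|_{L^2(\nu)}\le\liminf\|G\|.
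\]
Both $F(Z)G$ and $GF(Z)$ have symbol $Fg$. If the $[K,Z_I]$ are bounded in
$\|\cdot\|$ and have symbols $g_I$, then $[K,F(Z)]$ is bounded and has symbol
$\sum_Ig_I\,\partial_IF$.
\end{lemma}

\begin{proof}
For Hermitian $A,B$ we have the standard formulas
\begin{gather}
\|\e^{\ii A}\e^{\ii B}-\e^{\ii(A+B)}\|\le\tfrac12\|[A,B]\|,\label{trot}\\
[K,\e^{\ii A}]=\ii\int_0^1\e^{\ii sA}[K,A]\,\e^{\ii(1-s)A}\dd s.\label{duh}
\end{gather}
The first gives $\|F(Z)F'(Z)-(FF')(Z)\|\to0$ for admissible $F,F'$. The functions
$k\mapsto\tau(G\e^{\ii k\cdot Z})$ are bounded and uniformly Lipschitz, so
they converge along a subsequence. For $G=1$ the limit is positive definite,
because $\tau(F(Z)^*F(Z))\ge0$. Bochner's theorem then provides $\nu$.
For general $G$, the Cauchy--Schwarz inequality bounds the limit functional by
$\liminf\|G\|\cdot\|F\|_{L^2(\nu)}$, which provides $g$. The two rules follow from
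\eqref{trot}, \eqref{duh} and cyclicity of the trace.
\end{proof}

Apply the lemma to our $Z$, and fix $\eta\in C_c^\infty(\R)$ with $\eta(t)=t$
on $[-2,2]$. Since $\||X|/r-1\|\to0$, each $\xi_\beta$ is $\|\cdot\|$-close to the
Hermitian contraction $\frac12(K_\beta+K_\beta^*)$. Thus $|x_\beta|\le1$ on the
support of $\nu$, and $\|\xi_\beta-\eta(\xi_\beta)\|\to0$. From
$\sum\xi_\beta^2=|X|^2/r^2$ it follows that $\nu$ is carried by $S^2\times\R^7$.
Also $\int y_0\,\dd\nu=0$, since $\tau\Phi_0=0$ and $\|\Phi_0\|\le C$.

By \eqref{E}, $\delta_\alpha\xi_\beta$ has symbol
$-\epsilon_{\alpha\beta\gamma}x_\gamma=L_\alpha x_\beta$, where
$L=x\times\nabla$. Let $v_\alpha=(v_{\alpha0},v_{\alpha\perp})$ be the symbol of
$\delta_\alpha\Phi$. The trace of $\delta_\alpha F(Z)$ vanishes, so
\begin{equation}\label{cont}
\int\big(L_\alpha F+v_\alpha\cdot\nabla_yF\big)\dd\nu=0 .
\end{equation}
In particular the $x$-marginal of $\nu$ is rotation invariant. We may write
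$\dd\nu=(4\pi)^{-1}\dd\Omega(x)\,\dd\nu_x(y)$ with probability measures $\nu_x$.

Let $e$ be the symbol of $E/\Lambda$. Divide \eqref{rad} by $r\Lambda$,
multiply by $F(Z)$ and take $\tau$. Replacing $|X|/r$ by $1$ and $\xi_\beta$ by
$\eta(\xi_\beta)$ costs $o(1)$, by Cauchy--Schwarz. The result is
$v_{\alpha0}=-(x\times e)_\alpha$, so $\sum_\alpha v_{\alpha0}^2\le|e|^2$.
Dropping the third term of \eqref{V}, we arrive at
\begin{equation}\label{low}
\liminf\frac V{\Lambda^2}\ge
\int\Big(\sum_\alpha|v_\alpha|^2+\frac14|y_\perp|^2\Big)\dd\nu .
\end{equation}

\section{Counting the sheets}

So far $\nu_x$ could be any probability measure. We now show that it consists
of $n$ points. The tool is the index of three almost commuting matrices, in
the trace form of Hastings and Loring \cite{HL}. Its reading as a membrane
charge is due to \cite{BD}. We have no spectral gap and no useful operator
norm bound on the commutators, so we average the index over the position of
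the probe.

If the $\|Y_\alpha\|_\infty$ are bounded, then $\psi\mapsto\psi(Y)$ is a
distribution supported in a fixed ball \cite{A}. It is therefore defined for
all smooth $\psi$, and on polynomials it is the symmetrized product.

\begin{lemma}\label{int}
Let $Y_1,Y_2,Y_3$ be Hermitian, with $\|Y_\alpha\|_\infty\le C$ and
$\|[Y_\alpha,Y_\beta]\|\le C/N$. Along a subsequence there is an
\emph{integer-valued}, compactly supported $w\in L^1(\R^3)$ such that
\[
-2\pi\ii\tr\big(\psi(Y)[Y_1,Y_2]\big)\to\int w\,\partial_3\psi
\qquad\text{for all smooth }\psi .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{sym} to $Y$. The symbols of $-2\pi\ii N[Y_\alpha,Y_\beta]$,
multiplied by the limit measure, define compactly supported measures
$\epsilon_{\alpha\beta\gamma}T_\gamma$. The identity $\tr[Y_\alpha,\psi(Y)]=0$
gives $\operatorname{curl}T=0$. Hence $T=-\nabla w$ with $w$ compactly
supported and of bounded variation. Using the chain rule of Lemma \ref{sym}
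twice,
\begin{equation}\label{det}
-2\pi\ii\tr\big(\psi_1(Y)[\psi_2(Y),\psi_3(Y)]\big)\to
\int w\,\det(\nabla\psi_1,\nabla\psi_2,\nabla\psi_3).
\end{equation}
It remains to prove that $w$ takes integer values.

\emph{Two averaged estimates.} Let $f,g$ be Schwartz functions. Plancherel's
theorem in the probe position $c\in\R^3$ gives
\begin{equation}\label{pl1}
\int\|f(Y-c)\|_{\HS}^2\,\dd c=N\|f\|_{L^2}^2 .
\end{equation}
The defect $D(c)=f(Y-c)g(Y-c)-(fg)(Y-c)$ has Fourier coefficients
\[
\int\hat f(l)\,\hat g(k-l)
\big(\e^{\ii l\cdot Y}\e^{\ii(k-l)\cdot Y}-\e^{\ii k\cdot Y}\big)\dd l .
\]
By \eqref{trot} the bracket has $\HS$ norm at most $CN^{-1/2}|l|\,|k-l|$.
Plancherel's theorem and Young's inequality then give
\begin{equation}\label{pl2}
\int\|D(c)\|_{\HS}^2\,\dd c\le\frac CN\,
\big\||k|\hat f\big\|_{L^{4/3}}^2\big\||k|\hat g\big\|_{L^{4/3}}^2 .
\end{equation}

\emph{The probe.} Take the smoothed hedgehog
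\[
h^\varepsilon(q)=\frac q{|q|}\operatorname{erf}\frac{|q|}\varepsilon
=\frac2{\sqrt\pi}\int_\varepsilon^\infty q\,\e^{-|q|^2/s^2}\frac{\dd s}{s^2},
\qquad H_\alpha=h^\varepsilon_\alpha(Y-c).
\]
Cutting the integral off at large $s$ gives Schwartz functions that converge
to $h^\varepsilon$ locally with all derivatives. They obey
$|k||\hat h|\le C|k|^{-2}\e^{-\varepsilon^2|k|^2/8}$, and so
$\||k|\hat h\|_{L^{4/3}}\le C\varepsilon^{-1/4}$. By Fatou's lemma, \eqref{pl2}
holds for the components of $h^\varepsilon$ with right side $C/N\varepsilon$.
In particular,
\begin{equation}\label{HH}
\int\|[H_\alpha,H_\beta]\|_{\HS}^2\,\dd c\le\frac C{N\varepsilon}.
\end{equation}
Let $S=\sigma_\alpha\otimes H_\alpha$, with $\sigma_\alpha$ the Pauli matrices.
The function $|h^\varepsilon|^2-1$ is Schwartz, and its squared $L^2$ norm is
$C\varepsilon^3$. Thus \eqref{pl1} and \eqref{pl2} give
\begin{equation}\label{SS}
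\int\|S^2-1\|_{\HS}^2\,\dd c\le C\Big(N\varepsilon^3+\frac1{N\varepsilon}\Big).
\end{equation}

\emph{The index.} Put
\[
I^\varepsilon(c)=\tfrac14\tr(3S-S^3)=-\tfrac{3\ii}2\tr\big(H_1[H_2,H_3]\big).
\]
For real $t$, the number $\frac12(3t-t^3)$ is within $(t^2-1)^2$ of $\pm1$.
As $S$ has even size, $\dist(I^\varepsilon,\Z)\le\frac12\|S^2-1\|_{\HS}^2$.
At $\varepsilon_0=N^{-1/2}$, \eqref{SS} therefore yields
$\int\dist(I^{\varepsilon_0},\Z)\,\dd c\le C\varepsilon_0$.

The derivative $\partial_\varepsilon I^\varepsilon$ is a sum of three terms of
the form $-\frac{3\ii}2\tr(\partial_\varepsilon H_1[H_2,H_3])$. The function
$\partial_\varepsilon h^\varepsilon$ is Schwartz, with squared $L^2$ norm
$C\varepsilon$. By \eqref{pl1}, \eqref{HH} and Cauchy--Schwarz,
\[
\int|\partial_\varepsilon I^\varepsilon|\,\dd c\le
C(N\varepsilon)^{1/2}(N\varepsilon)^{-1/2}=C .
\]
Consequently $\int\dist(I^\varepsilon,\Z)\,\dd c\le C\varepsilon$ for all
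$\varepsilon\ge\varepsilon_0$.

Now fix $\varepsilon$ and let $N\to\infty$. By \eqref{det},
$I^\varepsilon\to w*\kappa_\varepsilon$ pointwise, where
$\kappa_\varepsilon=\frac3{4\pi}\det\nabla h^\varepsilon$. This kernel is even,
nonnegative and of integral one, and it concentrates as $\varepsilon\to0$.
Fatou's lemma gives $\int\dist(w*\kappa_\varepsilon,\Z)\le C\varepsilon$.
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

Choose $\chi\in C_c^\infty(\R)$, positive on $(0,1]$ and zero on $(-\infty,0]$.
Let $0\le g\in C_c^\infty(\R^7)$ and $F=\chi(x_3)g(y)$. By \eqref{bounds} and
\eqref{duh}, Lemma \ref{int} applies to
\[
Y=\big(\eta(\xi_1),\ \eta(\xi_2),\ F(Z)\big).
\]
By \eqref{E} and the chain rule, $-\ii r[Y_1,Y_2]$ has symbol $x_3$ with respect
to $Z$. Since $N/r\to2n$, we get
\[
\int w\,\partial_3\psi=4\pi n\int\psi(x_1,x_2,F)\,x_3\,\dd\nu .
\]
This holds first for polynomials $\psi$, and then for all smooth $\psi$ because
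the supports are compact. On the upper hemisphere
$x_3\,\dd\Omega=\dd x_1\dd x_2$, and on the lower one $F=0$. Hence for a.e.\
$x$ in the upper hemisphere and a.e.\ $t>0$,
\[
n\,\nu_x\{y:\chi(x_3)g(y)>t\}=w(x_1,x_2,t)\in\Z .
\]

Letting $t\to0$ shows that $n\nu_x\{g>0\}\in\Z$. Take a countable family of
$g$ such that $\{g>0\}$ runs over the finite unions of rational balls. Then for
a.e.\ $x$ the measure $n\nu_x$ is integer-valued on open sets, and by
regularity on Borel sets. The lower hemisphere is treated in the same way.
So $n$ is an integer and
\[
\nu_x=\frac1n\sum_{i=1}^n\delta_{f_i(x)} .
\]

For the regularity of $f$ we read \eqref{cont} as a continuity equation, as
in the theory of measure-valued harmonic maps \cite{L}. Along a.e.\ orbit
$x(t)$ of $L_\alpha$ it says
\[
\partial_t\nu_{x(t)}+\dv_y(v_\alpha\nu_{x(t)})=0 .
\]
A solution of this equation agrees a.e.\ with an absolutely continuous curve
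for the Wasserstein distance $W_2$, of speed at most
$\|v_\alpha\|_{L^2(\nu_x)}$ \cite[Lemma 8.1.2, Theorem 8.3.1]{AGS}. On
$n$-point measures $\mathcal G=\sqrt n\,W_2$. The $L_\alpha$ span the tangent
plane, so (A1) gives $f\in\mathcal H_n$ and
\[
\frac1n\sum_i|L_\alpha f_i|^2\le\int|v_\alpha|^2\,\dd\nu_x .
\]
Sum over $\alpha$, use $\sum_\alpha|L_\alpha f_i|^2=|\nabla f_i|^2$, and insert
the result in \eqref{low}. This proves (a) for matrices. Starting from a
subsequence that realizes the lower limit, it also proves (b).

\section{The commutative model and branched covers}

The proof of (a) and (b) carries over to the Poisson model with
$\delta_\alpha=-\{X_\alpha,\,\cdot\,\}$. Equations \eqref{syl} and \eqref{rad}
become the Leibniz rule. Lemma \ref{sym} becomes weak compactness of the image
measures, and $\tau(\delta_\alpha F)=0$ is Stokes' theorem. In Lemma \ref{int}
the left side becomes
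\[
\int_\Sigma\psi(Y)\,\dd Y_1\wedge\dd Y_2=\int w_N\,\partial_3\psi ,
\]
where $w_N$ is the winding number of $Y:\Sigma\to\R^3$. The total variation of
$w_N$ is at most the area of $Y$, which is bounded. A subsequence thus
converges in $L^1$ to an integer-valued function. No step depends on the genus.

For (c) we expand about a vacuum $p$ of Proposition \ref{vac}, writing
$r_0=N/2n$ for its radius. Let $\Sigma^\circ$ be $\Sigma$ with the fibres over a
finite nonempty set $P\subset S^2$ removed, where $P$ contains the branch
values. On $\Sigma^\circ$ we use the metric, the functions $x_\alpha$ and the
vector fields $L_\alpha$ pulled back from the sphere. Take
$u\in C_c^\infty(\Sigma^\circ,\R^7)$ and a smooth compactly supported tangent
field $b$, and put
\begin{equation}\label{fl}
X_\alpha=r_0x_\alpha+\Lambda a_\alpha,\qquad a=xu_0+b,\qquad X_m=\Lambda u_m .
\end{equation}
Since $\{r_0x_\alpha,\,\cdot\,\}=-L_\alpha$, we have
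$E=\Lambda e+O(\Lambda^2/N)$ with
\begin{equation}\label{e}
e=-L\times a-a=x\,(u_0+\dv b)-\nabla u_0 .
\end{equation}
Here we used $L\times(xu_0)=\nabla u_0-2xu_0$ and $L\times b=-b-x\dv b$.
Therefore
\begin{equation}\label{quad}
\frac V{\Lambda^2}\to\frac1{4\pi n}\int_\Sigma
\Big((u_0+\dv b)^2+|\nabla u|^2+\frac14|u_\perp|^2\Big)\dd\Omega .
\end{equation}

Let $p_*u$ be the $n$-valued function whose value at $x$ is the set of values
of $u$ on $p^{-1}(x)$. Suppose $\int u_0=0$. As $\Sigma^\circ$ is connected, we
can solve $\dv b=-u_0$ with $b$ of compact support. The right side of
\eqref{quad} is then $\mathcal E(p_*u)$. Moreover
$|X|=r_0+\Lambda u_0+O(\Lambda^2/N)$, so \eqref{H} holds and $X\to p_*u$.
Thus (c) holds for $f=p_*u$. These functions are dense:

\begin{lemma}\label{dense}
For every $f\in\mathcal H_n$ there are connected covers $p_k$ of degree $n$ and
$u_k\in C_c^\infty(\Sigma_k^\circ,\R^7)$, with $\int u_{k,0}=0$, such that
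$p_{k*}u_k\to f$ in $L^2$ and $\mathcal E(p_{k*}u_k)\to\mathcal E(f)$.
\end{lemma}

\begin{proof}
By (A2) we may assume that $f$ is Lipschitz. Project the sphere radially onto
an octahedron and subdivide the faces into equilateral triangles of side
$h\sim2^{-k}$. At each vertex label the $n$ values of $f$. Along each edge match
the labels by a bijection that realizes the distance $\mathcal G$. This defines
an $n$-sheeted cover of the edge graph.

Over the boundary of a triangle this cover is a union of closed polygons, a
polygon that winds $d$ times having $3d$ sides. Fill each polygon with $3d$ small
triangles that meet over the barycentre. We obtain a branched cover $p$,
possibly disconnected. Let $u$ take the labelled values at the vertices, and at
each apex the mean of the $3d$ surrounding values. Extend it affinely on the
small triangles. Adjacent values differ by $O(h)$, so $\nabla u$ is bounded
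uniformly in $h$ and $p_*u\to f$ uniformly.

Let $x_0$ be a point as in (A3) that lies on no edge of any subdivision. For
small $h$, the matchings on the triangle containing $x_0$ only join values
close to the same $y_i$. So on each polygon all vertex values are
$y_i+M_i(x-x_0)+o(h)$ for a single $i$. Each corner of the triangle occurs $d$
times, so the same formula holds at the apex. The gradients of $u$ over $x_0$
thus tend to the $M_i$, with the right multiplicities. The energies converge
by dominated convergence.

Subtract from $u_0$ its mean, which tends to zero. Points have zero capacity
in two dimensions. Hence, on a fixed cover, $u$ can be approximated in $W^{1,2}$
by functions in $C_c^\infty(\Sigma^\circ)$, keeping $\int u_0=0$. The new $u$
vanishes over some small disc without branch values. Cut the $n$ sheets along a
slit in that disc, reglue them cyclically, and add the ends of the slit to $P$.
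The cover is now connected, and $p_*u$ has not changed.
\end{proof}

Using the $k$-th pair $(p_k,u_k)$ at size $N$, with $k=k(N)\to\infty$ slowly
enough, proves (c) in the Poisson model.

The U(1)$^n$ model consists of $n$ single-valued fields, that is, of the
trivial disconnected cover. Neither this cover nor that of \cite{S} suffices,
and the genus has to be unbounded.

\begin{proposition}\label{nogo}
For every $n\ge2$ and $K\ge0$, some $f\in\mathcal H_n$ is not an $L^2$ limit
of functions $p_{k*}u_k$ with $u_k$ bounded in $W^{1,2}$ and with covers $p_k$,
connected or not, having at most $K$ branch values.
\end{proposition}

\begin{proof}
Take $K+1$ disjoint discs. In each, with a complex coordinate $\zeta$, let
$y_4+\ii y_5$ run over the $n$ values of $\zeta^{1/n}$, times a cutoff equal to
one near $\zeta=0$. Set everything else to zero. This defines
$f\in\mathcal H_n$. Suppose it is such a limit. Along a subsequence one of the
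discs contains no branch value, and over it $u_k$ is a set of $n$
single-valued functions. By Rellich's theorem, $f$ splits there into
single-valued $W^{1,2}$ functions. These are continuous on a.e.\ circle about
$\zeta=0$. But $\zeta^{1/n}$ has no continuous branch on such a circle.
\end{proof}

The U(1)$^n$ model has $K=0$, the solution of \cite{S} has $K=2$, and
connected covers of genus $g$ have $K\le2g+2n-2$.

\section{World volume quantization of a branched cover}

It remains to prove (c) for matrices. By Lemma \ref{dense} and the same
diagonal argument, it is enough to treat $f=p_*u$, with $u$, $b$ and $a$ as
above. We first turn these data into U($n$) fields on the sphere.

The spaces $\mathbb C^{p^{-1}(x)}$ form a flat Hermitian bundle over
$S^2\setminus P$. Any complex bundle on a punctured sphere is trivial, so we
can choose a global unitary frame. A real function $g$ on $\Sigma^\circ$ acts on
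the fibres by multiplication and becomes a Hermitian $n\times n$ matrix
function $\hat g$. All these matrices commute. If $L_\alpha+\ii B_\alpha$ is
the flat connection, then
\begin{equation}\label{cov}
L_\alpha\hat g+\ii[B_\alpha,\hat g]=\widehat{L_\alpha g}.
\end{equation}
Our fields vanish near $P$. We cut $B$ off inside that neighbourhood, which
makes it smooth on all of $S^2$ and keeps \eqref{cov} valid for them.

Let $N=n(2j+1)$, and let $|x\rangle$ be the spin $j$ coherent states. For a
smooth matrix function $F$ on $S^2$ put
\[
\Q(F)=\frac{2j+1}{4\pi}\int|x\rangle\langle x|\otimes F(x)\,\dd\Omega .
\]
Writing $J_\alpha$ for $J_\alpha\otimes1_n$, this map satisfies
\begin{gather*}
\ii[J_\alpha,\Q(F)]=\Q(L_\alpha F),\qquad\Q(x_\alpha)=\frac{J_\alpha}{j+1},\qquad
\tau\Q(F)=\frac1{4\pi n}\int\tr F\,\dd\Omega,\\
\|\Q(F)\|_\infty\le\sup\|F\|_\infty,\qquad
\|\Q(F)\Q(G)-\Q(FG)\|_\infty=O(1/N).
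\end{gather*}
The last estimate is the product theorem for Toeplitz operators \cite{BMS},
applied entry by entry. We take
\begin{equation}\label{rec}
X_\alpha=J_\alpha+\Q(B_\alpha+\Lambda\hat a_\alpha),\qquad
X_m=\Lambda\,\Q(\hat u_m).
\end{equation}

For $X_\alpha=J_\alpha+A_\alpha$, equation \eqref{E} gives
\[
E_\gamma=-\ii\epsilon_{\alpha\beta\gamma}[J_\alpha,A_\beta]-A_\gamma
-\tfrac\ii2\epsilon_{\alpha\beta\gamma}[A_\alpha,A_\beta].
\]
The pointwise commutators of order $\Lambda^2$ vanish. The terms of order
$\Lambda$ combine by \eqref{cov}. With $e$ as in \eqref{e} we find, in operator
norm,
\begin{align*}
E_\gamma&=\Lambda\,\Q(\hat e_\gamma)+O(1+\Lambda^2/N),\\
\ii[X_\alpha,X_m]&=\Lambda\,\Q(\widehat{L_\alpha u_m})+O(\Lambda^2/N),\\
[X_m,X_{m'}]&=O(\Lambda^2/N).
\end{align*}
All errors are $o(\Lambda)$, exactly because $1\ll\Lambda\ll N$. Hence
$V/\Lambda^2$ tends to the right side of \eqref{quad}, which is
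$\mathcal E(p_*u)$.

Similarly $|X|^2=j^2+2j\Lambda\,\Q(\hat u_0)+O(N+\Lambda^2)$, so
\[
|X|=j+\Lambda\,\Q(\hat u_0)+o(\Lambda),\qquad r=j+o(\Lambda).
\]
Thus \eqref{H} holds, and $Z=\Q(x,\hat u)+o(1)$ in operator norm. The product
and trace formulas show that all moments of $k\cdot Z$ converge to those of the
graph of $p_*u$. So $X\to p_*u$, and the theorem is proved.

\section{Discussion}

For $1\ll\Lambda\ll N$ the matrix model and the U(1) Poisson model have the
same limit configurations and the same limit energy. The picture of \cite{S},
with one abelian field on each sheet, is correct locally. Globally the sheets
are permuted around branch points. What the U(1)$^n$ model misses in this
range is this monodromy. No off-diagonal field survives as a further
coordinate of the limit.

The construction \eqref{rec} shows where the nonabelian group is used. Away
from small discs around the branch values, the connection $B$ is flat and its
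holonomy consists of permutations. Inside the discs the sheets coincide, U($n$)
is unbroken, and $B$ undoes the permutations smoothly. For a fixed cover this
costs an energy $O(1)$, negligible against $\Lambda^2$. Quantization thus
places the fields of every degree $n$ cover in the same U($n$) sector of the
matrix theory.

The condition $\Lambda\to\infty$ cannot be dropped. Take $n=2$, $\Lambda=1$,
$X_\alpha=J_\alpha$, $X_4=1\otimes\sigma_1$ and $X_5=1\otimes\sigma_2$. Then
\eqref{H} holds, but $X_4$ and $X_5$ have no joint distribution. Bounded
amplitude is the regime of the Yang--Mills theory of \cite{MSV}, with $n^2$
components per field, and our result does not remove the mismatch found in
\cite{S} there.

We have measured the radial field from the mean radius, so the overall
breathing mode is not among the variables. We have also not treated time
evolution, fermions or quantum corrections. It would be interesting to know
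whether matrix trajectories converge to solutions of the orbifold sigma model,
and to find the next term in the expansion of the energy, which should resolve
the cores of the branch points.

\end{document}
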